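\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\diag}{\mathrm{diag}}

\theoremstyle{plain}
\newtheorem{MainTheo}{Theorem}
\newtheorem{MainCor}[MainTheo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}

\begin{document}

\title{The generating rank of a Grassmannian over a\\ non-commutative division ring is subexponential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

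\begin{abstract}
We study the generating rank of the Grassmannian of $k$-subspaces of an $N$-dimensional vector space over a division ring. Over a field this rank is $\binom Nk$. We prove that over every non-commutative division ring it is $\binom Nk^{o(1)}$ as $\min(k,N-k)\to\infty$. For large $N$ it is at most $N^{N^{4/5}}$, whatever $k$ is. For fixed $k$ it is bounded by a polynomial in $N$ of degree $O(k^{3/4}\log k)$.
\end{abstract}

\section{Introduction}

\subsection{Basics on generation}

A point-line geometry $\Gamma$ consists of a set of points and a family of sets of points, called lines. A set $X$ of points is a \emph{subspace} of $\Gamma$ if it contains each line on which it has two points. A set of points \emph{generates} the smallest subspace containing it. The \emph{generating rank} $\gr(\Gamma)$ is the least number of points needed to generate all of $\Gamma$.

The standard lower bound for $\gr(\Gamma)$ comes from linear algebra. Suppose that $\Gamma$ is embedded in a projective space $\PG(W)$, lines going onto lines, and that its image spans $\PG(W)$. Hyperplanes of $\PG(W)$ then cut out proper subspaces of $\Gamma$, so $\gr(\Gamma)\geq\dim(W)$.

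Let $V$ be a right vector space of finite dimension $N$ over a division ring $\DD$ and let $1\leq k\leq N$. The points of the \emph{$k$-Grassmannian} $\cG_k(V)$ are the $k$-dimensional subspaces of $V$. Its lines are the sets
\[
\{U : A\subset U\subset B\},\qquad A\subset B\subseteq V,\quad \dim(A)=k-1,\quad \dim(B)=k+1 .
\]
For $k<N$ this is the Lie incidence geometry $A_{N-1,k}(\DD)$. We put
\[
g_\DD(N,k):=\gr(\cG_k(V)).
\]
The points spanned by $k$ vectors of a given basis of $V$ are the \emph{coordinate points} for that basis. There are $\binom Nk$ of them and they form an \emph{apartment} of $\cG_k(V)$.

\subsection{The problem considered here}

We are concerned with the growth of $g_\DD(N,k)$ when $\DD$ is not commutative. The question is whether this number is comparable with the size of an apartment, at least on a logarithmic scale. In particular, is $g_\DD(2k,k)$ exponential in $k$?

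\subsubsection{Known results}

Cooperstein and Shult \cite{CS97} and Blok and Brouwer \cite{BB98} proved that $\cG_k(V)$ is generated by an apartment. This holds for every division ring and gives
\begin{equation}\label{apartment}
g_\DD(N,k)\leq\binom Nk .
\end{equation}
If $\DD$ is a field, the Pl\"ucker embedding in $\PG(\bigwedge^kV)$ shows that \eqref{apartment} is an equality. Generating ranks of several other families have been found in the same way, by matching a generating set with an embedding; see \cite{BC12} for unitary and symplectic Grassmannians. A recent account of generation over division rings, including geometries of flags that are not finitely generated, is given in \cite{CGP23}.

Suppose now that $\DD$ is not commutative and $2\leq k\leq N-2$. Then $\cG_k(V)$ has no projective embedding, because it has subspaces isomorphic to $\cG_2(\DD^4)$, one of the non-embeddable polar spaces of Tits \cite{Tits}. So the argument that proves equality in \eqref{apartment} is not available, and the results of \cite{BB98,CS97} leave the growth of $g_\DD(N,k)$ open. We know of no published upper bound of smaller order than \eqref{apartment}.

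\subsubsection{Main results}

The answer to our question is negative for every non-commutative division ring.

\begin{MainTheo}\label{MT1}
For every $\varepsilon>0$ there is an integer $k_0$ such that
\[
g_\DD(N,k)\leq\binom Nk^{\varepsilon}
\]
for every non-commutative division ring $\DD$ and all $N,k$ with $k_0\leq k\leq N-k_0$.
\end{MainTheo}

Theorem \ref{MT1} is obtained from two explicit bounds. The first one is useful when $k$ is comparable with $N$.

\begin{MainTheo}\label{MT2}
Let $\DD$ be non-commutative and $h:=\lceil N^{1/5}\rceil$. Then, for $1\leq k\leq N$,
\[
g_\DD(N,k)\leq (h+1)^{4(h+1)^4}.
\]
In particular $g_\DD(N,k)\leq N^{N^{4/5}}$ for all $k$, as soon as $N$ exceeds an absolute constant.
\end{MainTheo}

Thus $g_\DD(2k,k)^{1/k}$ tends to $4$ when $\DD$ is a field and to $1$ otherwise. The second bound is useful when $k$ is small compared with $N$. All logarithms are to base $2$.

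\begin{MainTheo}\label{MT3}
Let $\DD$ be non-commutative and $1\leq k<N$. Let $s$ be a positive integer with $s^4\leq k$ and put $m:=\lceil(\log N)/s\rceil$. Then
\[
g_\DD(N,k)\leq\left(128\,(ms^2+1)\,(2s+2)^{2m}\right)^k .
\]
\end{MainTheo}

Put $\gamma_k(\DD):=\limsup_{N\to\infty}\log g_\DD(N,k)/\log N$. For a field we have $\gamma_k(\DD)=k$.

\begin{MainCor}\label{MC4}
If $\DD$ is non-commutative then $\gamma_k(\DD)\leq(\frac12+o(1))\,k^{3/4}\log k$ as $k\to\infty$.
\end{MainCor}

These results are asymptotic, and they improve on \eqref{apartment} only for large $k$. They do not determine $g_\DD(N,k)$. Nor do they decide whether it is bounded by a polynomial in $N$ independently of $k$; see Problem \ref{prob}.

Non-commutativity enters the proofs through one local fact: five points generate $\cG_2(\DD^4)$, while six are needed over a field. This reflects the classical fact that null polarities exist only over fields, and we do not claim it as new. Our main tool, Proposition \ref{split}, amplifies it. One point can replace a whole layer of a cube of coordinate points, provided that the surrounding coordinate points have already been generated. We then order the coordinate points by convex functions, in such a way that this proviso is always met. The idea of isolating lattice points by means of the Euclidean norm is due to Behrend \cite{Beh}. Our use of it is close to the constructions of induced matchings by Ruzsa and Szemer\'edi \cite{RS} and by Alon, Moitra and Sudakov \cite{AMS}.

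\paragraph{Organization of the paper}
Section \ref{prelim} collects the closure rules satisfied by subspaces of Grassmannians. Section \ref{splitting} contains the proof of Proposition \ref{split}. Theorem \ref{MT2} is proved in Section \ref{dense}. Theorem \ref{MT3} is proved in Section \ref{sparse}, which ends with the proofs of Corollary \ref{MC4} and Theorem \ref{MT1}.

\section{Preliminaries on Grassmannians}\label{prelim}

\subsection{Good tuples}

In this subsection $\DD$ is any division ring and $X$ is a subspace of $\cG_k(V)$.

\begin{definition}
A $k$-tuple of vectors of $V$ is \emph{good} (for $X$) if it is linearly dependent or spans a member of $X$.
\end{definition}

Whether a $k$-tuple is good depends only on its span in $V$.

\begin{lemma}\label{linear}
Given $v_2,\dots,v_k\in V$, the vectors $v$ such that $(v,v_2,\dots,v_k)$ is good form a vector subspace of $V$.
\end{lemma}
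\begin{proof}
We may assume that $A:=\langle v_2,\dots,v_k\rangle$ has dimension $k-1$. The points of $\cG_k(V)$ containing $A$ form the projective space $\PG(V/A)$, whose lines are lines of $\cG_k(V)$. So $X$ meets it in a projective subspace.
\end{proof}

Applying Lemma \ref{linear} to one entry at a time, we see that $X$ is the whole of $\cG_k(V)$ if it contains all coordinate points for some basis. This recovers \eqref{apartment}.

\begin{lemma}\label{pullback}
Let $\varphi:V'\to V$ be a linear map, $1\leq r\leq\min(k,\dim V')$ and $w_1,\dots,w_{k-r}\in V$. There is a subspace $X'$ of $\cG_r(V')$ such that $(u_1,\dots,u_r)$ is good for $X'$ if and only if
\begin{equation}\label{tuple}
(\varphi(u_1),\dots,\varphi(u_r),w_1,\dots,w_{k-r})
\end{equation}
is good for $X$.
\end{lemma}
\begin{proof}
Let $X'$ consist of the $r$-dimensional subspaces $\langle u_1,\dots,u_r\rangle$ for which \eqref{tuple} is good. This condition does not depend on the chosen basis. Two collinear points have bases that differ in a single vector, so $X'$ is a subspace by Lemma \ref{linear}. Finally, if $u_1,\dots,u_r$ are dependent then so is \eqref{tuple}.
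\end{proof}

We call $X'$ the \emph{pull-back} of $X$.

\begin{corollary}\label{monotone}
Both the following hold:
\begin{enumerate}[{\rm (1)}]
\item $g_\DD(N,k)\leq g_\DD(N',k)$ for $k\leq N\leq N'$;
\item $g_\DD(N,k)=g_{\DD^{\mathrm{op}}}(N,N-k)$ for $1\leq k<N$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\varphi:\DD^{N'}\to\DD^N$ be a coordinate projection and let $S'$ generate $\cG_k(\DD^{N'})$. Let $X$ be generated by those images $\varphi(U)$, $U\in S'$, which have dimension $k$. The pull-back of $X$ contains $S'$, hence all points. As $\varphi$ is surjective, $X=\cG_k(\DD^N)$. This proves (1). For (2), pass to annihilators in the dual of $V$.
\end{proof}

\subsection{Five points in $\cG_2(\DD^4)$}

For the rest of the paper $\DD$ is non-commutative.

\begin{lemma}\label{five}
Let $a_0,a_1,b_0,b_1$ be a basis of $\DD^4$. Then $\cG_2(\DD^4)$ is generated by the five points
\[
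\langle a_0,a_1\rangle,\quad\langle b_0,b_1\rangle,\quad\langle a_0,b_1\rangle,\quad\langle a_1,b_0\rangle,\quad\langle a_0+a_1,\,b_0+b_1\rangle .
\]
\end{lemma}
\begin{proof}
Let $X$ be the subspace they generate and put $L_i:=\langle a_i,b_i\rangle$. By Lemma \ref{linear} and the first four points, $(u,v)$ is good for all $u\in L_0$ and $v\in L_1$. Let $\mathcal T$ be the set of linear bijections $T:L_0\to L_1$ whose graph $\{u+Tu: u\in L_0\}$ belongs to $X$. The fifth point is the graph of the map $T_0$ with $T_0a_0=a_1$ and $T_0b_0=b_1$.

Let $T\in\mathcal T$, let $u,u'$ be a basis of $L_0$ and let $t\in\DD$. The pairs $(u+Tu,\,u'+Tu')$ and $(u+Tu,\,Tu)$ are good, the latter because it spans $\langle u,Tu\rangle$. Hence $(u+Tu,\,u'+Tu'+(Tu)t)$ is good. It spans the graph of $T\tau$, where $\tau u=u$ and $\tau u'=u'+ut$. So $T_0E\subseteq\mathcal T$, where $E$ is the group generated by the elementary matrices with respect to the basis $a_0,b_0$ of $L_0$.

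We now use a classical computation (see Dieudonn\'e \cite{Die}). For $t\neq0$ the group $E$ contains
\[
w(t):=\begin{pmatrix}1&t\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-t^{-1}&1\end{pmatrix}\begin{pmatrix}1&t\\0&1\end{pmatrix}=\begin{pmatrix}0&t\\-t^{-1}&0\end{pmatrix},
\]
hence also $d(t):=w(t)w(-1)=\diag(t,t^{-1})$. Take $t,t'\in\DD$ which do not commute. Then
\[
d(t)\,d(t')\,d((tt')^{-1})=\diag(1,c),\qquad c:=t^{-1}t'^{-1}tt'\neq1 .
\]
Therefore $(a_0+a_1,\,b_0+b_1c)$ is good. So is $(a_0+a_1,\,b_0+b_1)$. By Lemma \ref{linear}, both $(a_0+a_1,b_1)$ and $(a_0+a_1,b_0)$ are good. Comparing them with $(a_0,b_1)$ and $(a_1,b_0)$, we find that $(a_1,b_1)$ and $(a_0,b_0)$ are good. Thus $X$ contains all six coordinate points.
\end{proof}

\subsection{Restriction to a commutative subfield}\label{subfield}

Fix an infinite commutative subfield $\KK$ of $\DD$. Such a subfield exists. In characteristic $0$ take $\mathbb Q$. In characteristic $p$, a division ring algebraic over $\mathbb F_p$ is commutative by a theorem of Jacobson \cite[\S13]{Lam}, so $\DD$ contains a field $\mathbb F_p(t)$ with $t$ transcendental.

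Fix a basis $(e_p)_{p\in\Omega}$ of $V$ and let $V_\KK$ be its $\KK$-span. Vectors of $V_\KK$ are independent over $\KK$ if and only if they are independent over $\DD$. By a \emph{product} of degree $j$ we mean a decomposable element of $\bigwedge^jV_\KK$, possibly zero; the products of degree $0$ are the scalars. For $v_1,\dots,v_k\in V_\KK$, whether $(v_1,\dots,v_k)$ is good depends only on $v_1\wedge\dots\wedge v_k$. So we can speak of \emph{good products} of degree $k$. Zero is good, and scalar multiples of good products are good. In particular, signs will play no role.

For $I\subseteq\Omega$ let $e_I$ be the product of the vectors $e_p$, $p\in I$, in some fixed order. We call $e_I$ a \emph{monomial}. The \emph{support} $\supp(\omega)$ of a product $\omega$ is the set of all $I$ such that $e_I$ occurs in $\omega$ with a non-zero coefficient.

Let $\omega$ be a product of positive degree and let $p\in\Omega$. By elementary operations on the factors of $\omega$ we can write
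\begin{equation}\label{cut}
\omega=\alpha\wedge(x+y),
\end{equation}
where $x\in\KK e_p$ and $e_p$ occurs neither in $y$ nor in the factors of the product $\alpha$. Then $\alpha\wedge x$ is the sum of the terms of $\omega$ whose index set contains $p$, and $\alpha\wedge y$ is the sum of the other terms.

\begin{proposition}\label{rules}
Let $X$ be a subspace of $\cG_k(V)$. The good products obey the following rules.
\begin{enumerate}
\item[{\rm (L)}] If $\alpha$ is a product of degree $k-1$, the vectors $v\in V_\KK$ with $\alpha\wedge v$ good form a $\KK$-subspace.
\item[{\rm (S)}] If $\omega$ is a product of degree $k$ and $e_I$ is good for all $I\in\supp(\omega)$, then $\omega$ is good.
\item[{\rm (F)}] Let $\alpha$ be a product of degree $k-2$ and $a_0,a_1,b_0,b_1\in V_\KK$. Suppose that
\[
\alpha\wedge a_0\wedge a_1,\quad\alpha\wedge b_0\wedge b_1,\quad\alpha\wedge a_0\wedge b_1,\quad\alpha\wedge a_1\wedge b_0,\quad\alpha\wedge(a_0+a_1)\wedge(b_0+b_1)
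\]
are good. Then $\alpha\wedge u\wedge v$ is good for all $u,v$ in the $\KK$-span of $a_0,a_1,b_0,b_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Rule (L) follows from Lemma \ref{linear}. We prove (S) by induction on $|\supp(\omega)|$. If the support has at least two members, choose $p$ in some of them but not in all. In \eqref{cut} both $\alpha\wedge x$ and $\alpha\wedge y$ have smaller support than $\omega$, so they are good, and (L) applies. For (F), pull $X$ back along the linear map $\DD^4\to V$ sending a basis to $a_0,a_1,b_0,b_1$, with the factors of $\alpha$ as $w_1,\dots,w_{k-2}$. Then apply Lemma \ref{five}.
\end{proof}

No independence is assumed in (F). This rule already shows that \eqref{apartment} is strict for $2\leq k\leq N-2$, since it allows us to replace two coordinate points by a single point.

\section{Splitting a layer of a cube}\label{splitting}

Let $V$ have basis $x_1,y_1,\dots,x_r,y_r$. A monomial of degree $r$ is \emph{transversal} if, for each $i$, it contains exactly one of $x_i$ and $y_i$. Its \emph{weight} is then the number of vectors $x_i$ it contains. The transversal monomials are the vertices of an $r$-dimensional cube, and those of a given weight form a layer of it.

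\begin{proposition}\label{split}
Let $X$ be a subspace of $\cG_r(V)$ and let $w$ be an integer. Suppose that
\[
(x_1+y_1)\wedge\dots\wedge(x_r+y_r)
\]
is good, and that all monomials of degree $r$ are good except possibly the transversal ones of weight $w$. Then $X=\cG_r(V)$.
\end{proposition}
\begin{proof}
We argue by induction on $r$. If $r=1$ then $x_1+y_1$ and at least one of $x_1,y_1$ are good, and (L) gives the result.

Let $r\geq2$. Call a product of degree $r$ \emph{safe} if no transversal monomial of weight $w$ occurs in it. Safe products are good by (S). Choose $\lambda\in\KK\setminus\{0,1\}$ and put
\[
u_i:=x_i+y_i,\qquad u_i':=\lambda x_i+y_i,\qquad
\beta:=u_2\wedge\dots\wedge u_r,\qquad\beta':=u_2'\wedge\dots\wedge u_r',
\]
\[
\alpha:=(u_2+u_3')\wedge(u_3+u_4')\wedge\dots\wedge(u_{r-1}+u_r').
\]
The product $\alpha$ has degree $r-2$; it is $1$ when $r=2$. Note that $u_i'\wedge u_i$ is a multiple of $x_i\wedge y_i$. We first prove the following.

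\begin{itemize}
\item[(a)] For $v\in\KK x_1+\KK y_1$, the product $v\wedge\beta$ is good if and only if $v\wedge\alpha\wedge u_r$ is good.
\end{itemize}
For $2\leq j\leq r$ put
\[
\eta_j:=v\wedge(u_2+u_3')\wedge\dots\wedge(u_{j-1}+u_j')\wedge u_j\wedge u_{j+1}\wedge\dots\wedge u_r .
\]
So $\eta_2=v\wedge\beta$ and $\eta_r=v\wedge\alpha\wedge u_r$. For $j<r$, we obtain $\eta_{j+1}$ from $\eta_j$ by adding $u_{j+1}'$ to the factor $u_j$. If instead we replace that factor by $u_{j+1}'$, we get a product containing $u_{j+1}'\wedge u_{j+1}$, which is safe. By (L), $\eta_j$ is good if and only if $\eta_{j+1}$ is good. Claim (a) follows.

Write $\equiv$ for congruence modulo the span of those monomials which contain both $x_i$ and $y_i$ for some $i$.

\begin{itemize}
\item[(b)] We have $\alpha\wedge u_r\equiv\beta$ and $u_2'\wedge\alpha\equiv\beta'$.
\end{itemize}
Expand $\alpha$ by choosing $u_i$ or $u_{i+1}'$ from each factor $u_i+u_{i+1}'$. In a term of $\alpha\wedge u_r$ other than $\beta$, take the largest $i$ for which $u_{i+1}'$ is chosen. The next factor of that term is $u_{i+1}$, so the term is congruent to $0$. In a term of $u_2'\wedge\alpha$ other than $\beta'$, take the least $i$ for which $u_i$ is chosen. The previous factor is $u_i'$, so this term is congruent to $0$ as well. This proves (b).

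Let $\beta_j$ be the sum of the terms of $\beta$ containing exactly $j$ of the vectors $x_2,\dots,x_r$. Then $\beta=\sum_j\beta_j$ and $\beta'=\sum_j\lambda^j\beta_j$. Put $u:=(-1)^ru_2'$, so that $\alpha\wedge u=u_2'\wedge\alpha$, and define
\[
b_0:=u-\lambda^wu_r,\qquad b_1:=\lambda^{w-1}u_r-u .
\]
By (b),
\[
\alpha\wedge b_0\equiv\sum_j(\lambda^j-\lambda^w)\beta_j,\qquad
\alpha\wedge b_1\equiv\sum_j(\lambda^{w-1}-\lambda^j)\beta_j .
\]
The first sum does not involve $\beta_w$ and the second does not involve $\beta_{w-1}$. Hence $\alpha\wedge y_1\wedge b_0$ and $\alpha\wedge x_1\wedge b_1$ are safe. The product $\alpha\wedge x_1\wedge y_1$ is safe because it contains both $x_1$ and $y_1$. The product $\alpha\wedge b_0\wedge b_1$ is safe because it involves neither of them. Finally,
\[
b_0+b_1=\lambda^{w-1}(1-\lambda)u_r
\]
is a non-zero multiple of $u_r$. As $u_1\wedge\beta$ is good by hypothesis, (a) shows that $\alpha\wedge(x_1+y_1)\wedge(b_0+b_1)$ is good.

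So (F) applies with $a_0=x_1$ and $a_1=y_1$. It shows that $\alpha\wedge x_1\wedge u_r$ and $\alpha\wedge y_1\wedge u_r$ are good. By (a) again, $x_1\wedge\beta$ and $y_1\wedge\beta$ are good.

Put $V':=\langle x_2,y_2,\dots,x_r,y_r\rangle$. By Lemma \ref{pullback} there is a subspace of $\cG_{r-1}(V')$ whose good products are the products $\theta$ with $x_1\wedge\theta$ good. It satisfies the hypotheses of the proposition with $w-1$ in place of $w$. By induction, all monomials $x_1\wedge\theta$ with $\theta$ a monomial of $V'$ are good. The same argument with $y_1$ and $w$ deals with the monomials $y_1\wedge\theta$. Thus all transversal monomials are good, and $X$ contains every coordinate point.
\end{proof}

We return to an arbitrary $V$ and state the form of Proposition \ref{split} which we shall use.

\begin{corollary}\label{general}
Let $X$ be a subspace of $\cG_k(V)$, let $G$ be a set with $1\leq|G|\leq k$ and let $w$ be an integer. Let $\alpha$ be a product of degree $k-|G|$ and let $x_i,y_i\in V_\KK$ for $i\in G$. For $S,T\subseteq G$ with $|S|+|T|=|G|$ put
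\[
\pi(S,T):=\alpha\wedge\bigwedge_{i\in S}x_i\wedge\bigwedge_{i\in T}y_i .
\]
Suppose that all the following hold:
\begin{enumerate}[{\rm (1)}]
\item $\alpha\wedge\bigwedge_{i\in G}(x_i+y_i)$ is good;
\item $\pi(S,T)$ is good whenever $S\cap T\neq\emptyset$;
\item $\pi(S,G\setminus S)$ is good whenever $|S|\neq w$.
\end{enumerate}
Then $\pi(S,G\setminus S)$ is good for every $S\subseteq G$.
\end{corollary}
\begin{proof}
Pull $X$ back along the linear map $\DD^{2|G|}\to V$ sending a basis to the vectors $x_i,y_i$, with the factors of $\alpha$ as the additional vectors in Lemma \ref{pullback}. Then apply Proposition \ref{split}.
\end{proof}

To check condition (2) we shall use the integers
\begin{equation}\label{delta}
\delta_i:=|S\cap\{i\}|+|T\cap\{i\}|-1\qquad(i\in G).
\end{equation}
Their sum is $0$. If $S\cap T\neq\emptyset$ they are not all $0$, and then for every number $\nu$ we have
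\begin{equation}\label{convex}
\sum_{i\in G}(\nu+\delta_i)^2=|G|\nu^2+\sum_{i\in G}\delta_i^2>|G|\nu^2 .
\end{equation}

\section{The case of large $k$}\label{dense}

In this section we prove Theorem \ref{MT2}. By Corollary \ref{monotone} we may assume that $N=h^5$. We take
\[
\Omega=\{1,\dots,h^3\}\times\{1,\dots,h^2\}
\]
and regard it as an array with $h^3$ rows and $h^2$ columns.

\subsection{The generating set}

For a $k$-subset $I$ of $\Omega$ let $\rho_j(I)$ be the number of its elements in row $j$, and put $\rho(I):=(\rho_j(I))_j$. For each vector $\rho$ with entries in $\{0,\dots,h^2\}$, fix a partition $\Pi(\rho)$ of the set of rows into \emph{blocks}, such that each block has at most $h$ rows and $\rho$ is constant on it. There are at most $h^2+1$ different entries in $\rho$, so we can arrange that
\[
|\Pi(\rho)|\leq h^3/h+(h^2+1)=2h^2+1 .
\]
For $G\in\Pi(\rho(I))$ let $z_G(I)\in\{0,\dots,h\}^{h^2}$ be the vector of column sums of $I$ within $G$, namely
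\[
z_G(I)_l:=|\{j\in G:(j,l)\in I\}| .
\]
The \emph{height} of $I$ is the pair
\[
\Bigl(\|\rho(I)\|^2,\ \sum_{G\in\Pi(\rho(I))}\|z_G(I)\|^2\Bigr),
\]
where $\|\cdot\|$ is the Euclidean norm. Heights are compared lexicographically.

For a row $j$ in the block $G$ and for $0\leq t\leq h$ put
\[
E_{j,t}:=\{(j,l): z_G(I)_l=t\},\qquad c_{j,t}:=|I\cap E_{j,t}| .
\]
The \emph{type} $\tau$ of $I$ consists of the numbers $c_{j,t}$ and the vectors $z_G(I)$. It determines $\rho(I)$, the blocks and the sets $E_{j,t}$. Let $B_\tau$ be the family of all $k$-subsets $J$ with $|J\cap E_{j,t}|=c_{j,t}$ for all $j$ and $t$. Clearly $I\in B_\tau$.

\begin{lemma}\label{box}
Let $I$ have type $\tau$ and let $J\in B_\tau$. Then $\rho(J)=\rho(I)$. If $z_G(J)\neq z_G(I)$ for some block $G$, then $J$ is higher than $I$.
\end{lemma}
\begin{proof}
The first assertion is clear, so $I$ and $J$ have the same blocks. For each block $G$,
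\[
z_G(I)\cdot z_G(J)=\sum_{j\in G}\sum_tt\,c_{j,t}=\|z_G(I)\|^2 .
\]
Hence $\|z_G(J)\|^2=\|z_G(I)\|^2+\|z_G(J)-z_G(I)\|^2$.
\end{proof}

Given a type $\tau$, choose for all $j,t$ a product $\omega_{j,t}$ whose support consists of all $c_{j,t}$-subsets of $E_{j,t}$. As $\KK$ is infinite, the rows of a Vandermonde matrix provide such a product. Put
\[
\omega_j:=\bigwedge_t\omega_{j,t},\qquad\omega_\tau:=\bigwedge_j\omega_j .
\]
Then $\supp(\omega_\tau)=B_\tau$. Let $U_\tau$ be the point of $\cG_k(V)$ spanned by the factors of $\omega_\tau$.

\subsection{Proof of Theorem \ref{MT2}}

\begin{proposition}\label{densegen}
The points $U_\tau$, where $\tau$ runs over the types of the $k$-subsets of $\Omega$, generate $\cG_k(V)$.
\end{proposition}
\begin{proof}
Let $X$ be the subspace they generate. We prove by downward induction on the height that every $e_I$ is good. So let $I$ have type $\tau$, and assume that $e_J$ is good for all $J$ higher than $I$. Let $I_j$ be the part of $I$ in row $j$.

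Consider the families $(\theta_j)_j$ of products such that
\begin{itemize}
\item[$(\ast)$] $I_j\in\supp(\theta_j)\subseteq\supp(\omega_j)$ for every row $j$, and $\theta:=\bigwedge_j\theta_j$ is good.
\end{itemize}
One such family is $(\omega_j)_j$. Choose one with $|\supp(\theta)|$ minimal. It suffices to prove that $\supp(\theta)=\{I\}$.

Suppose not. Then there are a row $j_0$ and a column $l$ such that $(j_0,l)$ lies in some members of $\supp(\theta_{j_0})$ but not in all. Let $G$ be the block containing $j_0$. All $\theta_j$ with $j\in G$ have the same degree $\nu=\rho_{j_0}(I)\geq1$. For $j\in G$ write
\[
\theta_j=\alpha_j\wedge(x_j+y_j)
\]
as in \eqref{cut}, with $p=(j,l)$. Only basis vectors from row $j$ occur in $\alpha_j$, $x_j$ and $y_j$. We apply Corollary \ref{general} with
\[
\alpha:=\bigwedge_{j\notin G}\theta_j\wedge\bigwedge_{j\in G}\alpha_j,\qquad w:=z_G(I)_l .
\]

Condition (1) holds because $\theta$ is good.

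For (2), let $S\cap T\neq\emptyset$ and $J\in\supp(\pi(S,T))$. With the notation of \eqref{delta} we have $\rho_j(J)=\nu+\delta_j$ for $j\in G$, while $\rho_j(J)=\rho_j(I)$ for $j\notin G$. By \eqref{convex}, $J$ is higher than $I$. So $\pi(S,T)$ is good by (S).

For (3), let $|S|\neq w$ and $J\in\supp(\pi(S,G\setminus S))$. Then $J\in\supp(\theta)\subseteq B_\tau$ and $z_G(J)_l=|S|\neq z_G(I)_l$. By Lemma \ref{box}, $J$ is higher than $I$. Again (S) applies.

Therefore $\pi(S,G\setminus S)$ is good for $S=\{j\in G:(j,l)\in I\}$. Replace $\theta_j$ by $\alpha_j\wedge x_j$ for $j\in S$ and by $\alpha_j\wedge y_j$ for $j\in G\setminus S$. The new family satisfies $(\ast)$. The support of $\theta_{j_0}$ has become smaller and no other support has grown. This contradicts the minimal choice.
\end{proof}

It remains to count the types. There are at most $(h^2+1)^{h^3(h+1)}$ choices for the numbers $c_{j,t}$. They determine the blocks, and then there are at most $(h+1)^{h^2(2h^2+1)}$ choices for the vectors $z_G$. As $h^2+1\leq(h+1)^2$, the number of types is at most
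\[
(h+1)^{4h^4+2h^3+h^2}\leq(h+1)^{4(h+1)^4}.
\]
For $h=\lceil N^{1/5}\rceil$ the logarithm of the right side is $(\frac45+o(1))N^{4/5}\log N$. Theorem \ref{MT2} is proved. \hfill$\Box$

\section{The case of small $k$}\label{sparse}

Let $s$ and $m$ be as in Theorem \ref{MT3} and put $n:=ms$. Since $N\leq2^n$, by Corollary \ref{monotone} we may take $\Omega=\{0,1\}^n$. We view the elements of $\Omega$ in two ways: as integer vectors, and as words of length $s$ in the alphabet $\{0,1\}^m$. The rows of Section \ref{dense} will be replaced by the nodes of the tree of prefixes of these words.

\subsection{Distributions on a tree}

A \emph{node} is a word $v$ of length $|v|\leq s$ in the alphabet $\{0,1\}^m$. The nodes form a tree rooted at the empty word, in which every node of length less than $s$ has $2^m$ children. Let $\Omega_v$ be the set of elements of $\Omega$ with prefix $v$.

A \emph{distribution} is a function $\mu$ from the nodes to the non-negative integers whose values add up to $k$. A node $v$ is \emph{occupied} if $\mu(v)>0$. Let $A(\mu)$ be the set of all proper prefixes of occupied nodes and put
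\[
\dep(\mu):=\sum_v\mu(v)|v| .
\]

\begin{definition}
The distribution $\mu$ is \emph{admissible} if $(s+1)|A(\mu)|\leq\dep(\mu)$. It is \emph{light} if $\mu(v)\leq s$ for all nodes $v$ with $|v|<s$.
\end{definition}

\begin{lemma}\label{count}
There are at most $(128\cdot4^m)^k$ admissible distributions.
\end{lemma}
\begin{proof}
Let $\mu$ be admissible. As $\dep(\mu)\leq sk$, we have $|A(\mu)|<k$. So $A(\mu)$ and the occupied nodes form a subtree containing the root, with fewer than $2k$ nodes. A subtree with $t$ nodes is determined by a plane rooted tree, for which there are at most $4^{t-1}$ choices, and by the last letters of its $t-1$ non-empty words. Summing over $t<2k$, we get at most $(4\cdot2^m)^{2k}$ subtrees. Each of them carries at most $\binom{3k}{k}\leq8^k$ distributions.
\end{proof}

For each distribution $\mu$ fix a list $v_1,\dots,v_k$ of nodes in which every node $v$ appears $\mu(v)$ times. A \emph{filling} of $\mu$ is a tuple $\mathbf p=(p_1,\dots,p_k)$ with $p_i\in\Omega_{v_i}$. We put
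\[
e(\mathbf p):=e_{p_1}\wedge\dots\wedge e_{p_k}.
\]
This product is either zero or, up to sign, a monomial.

\begin{lemma}\label{blocks}
Let $\mu$ be light. The set $\{i:|v_i|<s\}$ can be partitioned into at most $2k/s$ blocks of size at most $s$ with the following property: for each block $G$, the nodes $v_i$ with $i\in G$ are pairwise distinct, have the same length, and have the same value under $\mu$.
\end{lemma}
\begin{proof}
Let $0\leq d<s$ and $1\leq\nu\leq s$. The indices $i$ with $|v_i|=d$ and $\mu(v_i)=\nu$ can be divided into $\nu$ classes, in each of which no node is repeated. Altogether we obtain at most $s\cdot s(s+1)/2\leq s^3$ classes. Cut every class into blocks of size $s$ and at most one smaller block. The number of blocks is at most $k/s+s^3$, and $s^3\leq k/s$ by hypothesis.
\end{proof}

\subsection{The generating set}

Let $\mu$ be light and admissible, and fix blocks for $\mu$ as in Lemma \ref{blocks}. For a filling $\mathbf p$ of $\mu$ and a block $G$ put
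\[
z_G(\mathbf p):=\sum_{i\in G}p_i\in\{0,\dots,s\}^n,\qquad
c_i:=z_G(\mathbf p)\cdot p_i\in\{0,\dots,sn\}\quad(i\in G).
\]
The \emph{type} $\tau$ of $\mathbf p$ consists of $\mu$, the vectors $z_G(\mathbf p)$ and the numbers $c_i$. It determines the sets
\[
E_i:=\{q\in\Omega_{v_i}: z_G(\mathbf p)\cdot q=c_i\}\quad\text{for }i\in G,\qquad
E_i:=\{v_i\}\quad\text{if }|v_i|=s .
\]
Note that $p_i\in E_i$ for all $i$. Put $\Psi(\mathbf p):=\sum_G\|z_G(\mathbf p)\|^2$. If $\mathbf q\in E_1\times\dots\times E_k$ then
\[
z_G(\mathbf p)\cdot z_G(\mathbf q)=\sum_{i\in G}c_i=\|z_G(\mathbf p)\|^2
\]
for each block $G$. Consequently
\begin{equation}\label{psi}
\Psi(\mathbf q)=\Psi(\mathbf p)+\sum_G\|z_G(\mathbf q)-z_G(\mathbf p)\|^2 .
\end{equation}

For $F\subseteq\Omega$ write $f(F):=\sum_{q\in F}e_q$, and put
\[
\omega_\tau:=f(E_1)\wedge\dots\wedge f(E_k).
\]
When $\omega_\tau\neq0$, let $U_\tau$ be the point spanned by its factors.

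\begin{proposition}\label{sparsegen}
The points $U_\tau$, where $\tau$ runs over the types of the fillings of all light admissible distributions, generate $\cG_k(V)$.
\end{proposition}
\begin{proof}
Let $X$ be the subspace they generate. Every $\omega_\tau$ is good, whether it is zero or not. We shall prove the following:
\begin{itemize}
\item[$(\ast\ast)$] $e(\mathbf p)$ is good for every filling $\mathbf p$ of every admissible distribution $\mu$.
\end{itemize}
The distribution concentrated at the root is admissible, and its fillings give all monomials of degree $k$. So $(\ast\ast)$ implies the proposition.

We use downward induction on the pair $(\dep(\mu),\sum_v\mu(v)^2)$, ordered lexicographically. Two cases must be considered.

\medskip\noindent
(a) \emph{The distribution $\mu$ is not light.} Choose $v$ with $|v|<s$ and $\mu(v)\geq s+1$. Given a filling $\mathbf p$, replace each $v_i$ equal to $v$ by the child of $v$ which is a prefix of $p_i$. The new list defines a distribution $\mu'$ with
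\[
\dep(\mu')\geq\dep(\mu)+s+1,\qquad A(\mu')\subseteq A(\mu)\cup\{v\}.
\]
So $\mu'$ is admissible and $(\ast\ast)$ holds for it by induction. A rearrangement of $\mathbf p$ is a filling of $\mu'$. Hence $e(\mathbf p)$ is good.

\medskip\noindent
(b) \emph{The distribution $\mu$ is light.} We use a second downward induction, on $\Psi(\mathbf p)$. Let $\mathbf p$ have type $\tau$. Choose sets $F_i$ with $p_i\in F_i\subseteq E_i$ such that $f(F_1)\wedge\dots\wedge f(F_k)$ is good and $\sum_i|F_i|$ is minimal. This is possible because $\omega_\tau$ is good. It suffices to prove that all $F_i$ are singletons.

Suppose that some $F_{i_0}$ has two elements, which differ in the coordinate $l\in\{1,\dots,n\}$. Then $|v_{i_0}|<s$, so $i_0$ belongs to a block $G$. For $i\in G$ let $F_i^1$ and $F_i^0$ be the sets of elements of $F_i$ whose $l$-th coordinate is $1$ and $0$ respectively. We apply Corollary \ref{general} with
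\[
x_i:=f(F_i^1),\qquad y_i:=f(F_i^0),\qquad\alpha:=\bigwedge_{i\notin G}f(F_i),\qquad w:=z_G(\mathbf p)_l .
\]

Condition (1) holds by the choice of the sets $F_i$.

For (2), let $S\cap T\neq\emptyset$. With the notation of \eqref{delta}, define a distribution $\mu'$ by $\mu'(v_i):=\mu(v_i)+\delta_i$ for $i\in G$, with $\mu'=\mu$ on all other nodes. This makes sense because the nodes $v_i$, $i\in G$, are distinct and occupied. Expanding $\pi(S,T)$, we get a linear combination of products $e(\mathbf q)$ with $\mathbf q$ a filling of $\mu'$. The nodes $v_i$, $i\in G$, have the same length, so $\dep(\mu')=\dep(\mu)$. Every node occupied by $\mu'$ is occupied by $\mu$, so $A(\mu')\subseteq A(\mu)$. Hence $\mu'$ is admissible. Moreover $\mu$ takes the same value on these nodes, so $\sum_v\mu'(v)^2>\sum_v\mu(v)^2$ by \eqref{convex}. By the first induction all the above products $e(\mathbf q)$ are good. Thus $\pi(S,T)$ is good by (S).

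For (3), let $|S|\neq w$. Then $\pi(S,G\setminus S)$ is a linear combination of products $e(\mathbf q)$ with $\mathbf q\in E_1\times\dots\times E_k$ and $z_G(\mathbf q)_l=|S|\neq z_G(\mathbf p)_l$. By \eqref{psi} we have $\Psi(\mathbf q)>\Psi(\mathbf p)$. These products are good by the second induction, and (S) applies.

Therefore $\pi(S,G\setminus S)$ is good for $S=\{i\in G: p_i\in F_i^1\}$. So, for each $i\in G$, we can replace $F_i$ by whichever of $F_i^1$ and $F_i^0$ contains $p_i$, and the product remains good. This makes $F_{i_0}$ smaller, against the minimal choice. Claim $(\ast\ast)$ is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT3}]
We count the types. By Lemma \ref{count} there are at most $(128\cdot4^m)^k$ choices for $\mu$. By Lemma \ref{blocks} there are then at most $(s+1)^{n\cdot2k/s}=(s+1)^{2mk}$ choices for the vectors $z_G$. There are at most $(sn+1)^k=(ms^2+1)^k$ choices for the numbers $c_i$. The product of these three numbers is the bound in the theorem, which now follows from Proposition \ref{sparsegen}.
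\end{proof}

\subsection{Proofs of Corollary \ref{MC4} and Theorem \ref{MT1}}

Put $\kappa(s):=2\log(2s+2)/s$. Taking logarithms in Theorem \ref{MT3}, for $N>k\geq s^4$ we obtain
\begin{equation}\label{logbound}
\log g_\DD(N,k)\leq k\bigl(\kappa(s)\log N+\log\log N+C(s)\bigr),
\end{equation}
where $C(s)$ depends only on $s$.

\begin{proof}[Proof of Corollary \ref{MC4}]
By \eqref{logbound} we have $\gamma_k(\DD)\leq k\,\kappa(s)$ whenever $s^4\leq k$. Take $s=\lfloor k^{1/4}\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT1}]
By Corollary \ref{monotone}(2) we may assume that $k\leq N/2$. We shall use the inequality $\log\binom Nk\geq k\log(N/k)$.

Suppose first that $N\leq k^{9/8}$. If $k$ is large enough in terms of $\varepsilon$, Theorem \ref{MT2} gives
\[
\log g_\DD(N,k)\leq N^{4/5}\log N\leq\tfrac98\,k^{9/10}\log k\leq\varepsilon k\leq\varepsilon\log\binom Nk .
\]

Suppose now that $N>k^{9/8}$, so that $\log(N/k)\geq\frac19\log N$. Fix $s$ with $\kappa(s)\leq\varepsilon/18$. If $k$, and hence $N$, is large enough in terms of $\varepsilon$, then $k\geq s^4$ and \eqref{logbound} gives
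\[
\log g_\DD(N,k)\leq\frac{\varepsilon}{9}\,k\log N\leq\varepsilon\log\binom Nk .
\]
In neither case does the threshold for $k$ depend on $\DD$.
\end{proof}

\begin{remark}
The generating sets of Sections \ref{dense} and \ref{sparse} are defined over $\KK$ and do not otherwise depend on $\DD$. The coordinate projections of Corollary \ref{monotone} and the passage to annihilators preserve this property. Thus, for $\min(k,N-k)$ large, there is a set of $\binom Nk^{o(1)}$ points defined over $\mathbb Q$ which generates $\cG_k(\DD^N)$ for every non-commutative $\DD$ of characteristic $0$, for instance for the real quaternions. Over $\mathbb R$ or $\mathbb C$ the same set generates a subspace whose Pl\"ucker span has dimension at most $\binom Nk^{o(1)}$.
\end{remark}

\begin{remark}
We have no lower bound close to our upper bounds. An elementary one is
\[
g_\DD(N,k)\geq\max(k,N-k)+1\qquad(1\leq k<N).
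\]
Indeed, any $N-k$ points all meet some $(N-k)$-dimensional subspace $W$ of $V$ non-trivially. The points meeting $W$ non-trivially form a proper subspace of $\cG_k(V)$, namely the pull-back of the empty subspace of $\cG_k(V/W)$. So $g_\DD(N,k)>N-k$, and Corollary \ref{monotone}(2) gives the rest.
\end{remark}

\begin{problem}\label{prob}
Let $\DD$ be non-commutative. Is $g_\DD(2k,k)$ bounded by a polynomial in $k$? Is $\gamma_k(\DD)$ bounded as $k\to\infty$?
\end{problem}

\end{document}
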